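# Higher order terms in multiscale expansions: no secularity for any localized wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study long-wave expansions whose leading term obeys the Korteweg–de Vries (KdV) hierarchy. The leading term has an arbitrary Schwartz initial value, so it contains in general both solitons and radiation. The underlying system need not be integrable. We prove that the higher order terms can be chosen so that the equation is satisfied to any prescribed order, while their sum stays of relative size $\varepsilon^2$ for all positive times. The proof rests on an estimate for the linearized KdV hierarchy that loses only an arbitrarily small power of time, including in the collisionless shock region.

## 1 Introduction

The KdV equation governs the first term of a long-wave expansion in a small parameter $\varepsilon$. The next terms solve linearized KdV equations, with right hand members built from the preceding ones. A term that grows with time is called secular, and it destroys the ordering of the expansion. Kodama and Taniuti [2] removed the secular terms of a soliton by renormalizing its speed. Kraenkel, Manna and Pereira [3] did so by letting the leading term follow the whole KdV hierarchy.

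Leblond [1] extended this scheme to a class of semilinear systems, introduced a linearized KdV hierarchy, and concluded that all terms are bounded. His argument is formal: it admits that a right hand member is harmless once its linear part is removed. The conclusion also needs a qualification. The derivative of a soliton with respect to its amplitude solves the linearized hierarchy and grows linearly, so the initial values of the corrections cannot be arbitrary. Nor can one simply transform the system into the hierarchy, because Kodama's normal form meets an obstacle at the second correction [4].

The rigorous results known to us are of two kinds. For general data, the first one or two corrections are controlled on bounded intervals of the KdV time [5, 6], and the leading term on logarithmically long ones [7]. For all positive times, Haragus-Courcelle and Sattinger [8] inverted the linearized equation about a pure multi-soliton. Radiation is harder to treat, because generic data produce a collisionless shock [9]. The long-time perturbation theories of [10] concern the nonlinear Schrödinger and modified KdV equations, and the KdV estimates of [11] concern small data on finite time intervals.

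We prove the absence of secularities at every order, for every Schwartz datum and all positive times, whatever the obstacles. The corrections are fixed by conditions at $t=+\infty$, as in the construction of wave operators [12].

Section 2 states the result. Section 3 describes the radiation. Section 4 solves the linearized hierarchy and treats waves without solitons. Section 5 adds the solitons, and Section 6 concludes. An algebraic computation is left to the Appendix.

## 2 A multiscale expansion

### 2.1 The model and the scaling

As in [1], consider
$$(\partial_t+A\partial_x+E)\mathbf u=B(\mathbf u,\mathbf u),\tag{2.1}$$
with $\xi=\varepsilon(x-Vt)$, $\tau=\varepsilon^3t$ and $h=\varepsilon^2$. For a scalar amplitude $u$, give $\partial_\xi^ju$ the weight $j+2$.

**Hypothesis (H).** There are differential polynomials $U_j$ of weight $j$, with $U_2\ne0$, and $F_m$ of weight $2m+5$, such that $\mathbf u=\sum_{j\ge2}\varepsilon^jU_j(u)$ formally solves (2.1) whenever, after constant rescalings,
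$$u_\tau=-u_{\xi\xi\xi}+6uu_\xi+\sum_{m\ge1}h^mF_m(u).\tag{2.2}$$

This expresses two working assumptions of [1]: the right hand members contain no primitives, and odd orders are absent.

It holds, for instance, in the following situation. The kernel $\ker E=\mathbb Ra_0$ is complementary to the range of $E$, the KdV coefficients are nonzero, and the system is invariant under $\mathbf u\mapsto\mathsf R\mathbf u(-x,-t)$ for an involution $\mathsf R$ fixing $a_0$. Indeed, the range component of (2.1) determines the $U_j$ recursively, the kernel component gives (2.2), and the symmetry removes the even weights. The Benjamin–Bona–Mahony, Kawahara and Whitham equations also expand into the form (2.2).

From now on we write $x,t$ for $\xi,\tau$. We fix $n\ge1$ and let $F$ be the right hand member of (2.2), truncated after $h^n$. Put $\operatorname{Res}u=u_t-F(u)$.

### 2.2 The KdV hierarchy and the main result

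Let $K_j$ be the flows of the hierarchy, normalized to have linear part $(-1)^j\partial^{2j+1}$. Put
$$K=\sum_{m=0}^{n+1}\gamma_mh^mK_{m+1},\qquad \omega(k)=\sum_{m=0}^{n+1}\gamma_mh^m(2k)^{2m+3}.$$
The numbers $\gamma_0=1,\gamma_1,\dots,\gamma_n$ are chosen so that $K$ and $F$ have the same linear part through order $h^n$. We take $\gamma_{n+1}$ so large that
$$\omega''(k)\asymp k(1+hk^2)^{n+1}\qquad(k>0).\tag{2.3}$$
A solution of $q_t=K(q)$ is the multi-time solution of the hierarchy, read along the physical line $\tau_{m+1}=\gamma_mh^mt$.

**Theorem.** *Let $q$ solve $q_t=K(q)$ with a given real Schwartz initial value, and let $s\ge0$. There are $h_0,C>0$ and, for $0<h\le h_0$, a function $u$ such that*
$$\sup_{t\ge0}\|u-q\|_{H^s}\le Ch,\qquad \sup_{t\ge0}\|\operatorname{Res}u\|_{H^s}\le Ch^{n+1}.$$

Under (H), $\sum_{j\le 2n+6}\varepsilon^jU_j(u)$ then solves (2.1) up to $O(\varepsilon^{2n+7})$ for all positive times. The corrections making up $u-q$ are obtained from the linearized hierarchy $\mathcal L=\partial_t-K'(q)$, and they depend on $h$. The bounds remain valid when the higher times $\tau_2,\tau_3,\dots$ become large.

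**Conventions.**

- We place the initial time at $t=4$.
- We add to $F$ the linear part of $\gamma_{n+1}h^{n+1}K_{n+2}$, which does not affect the theorem. Then $F$ and $K$ have the same linear part $\Lambda=i\omega(\partial/2i)$.
- We fix $\delta>0$, to be chosen small at the end. We write $X\preceq Y$ if $X\le C_\delta t^{C\delta}Y$, with $C$ independent of $\delta$. All constants are independent of $h$.
- A quantity is *negligible* if it is $O(t^{-m})$ for every $m$.
- We write $H=H^{s'}$ and $W=W^{s',1}$. The index $s'$ starts large and drops by a bounded amount at each of finitely many steps.
- The symbol $O(h^{n+1})$ is uniform in $t$, and refers to $H$ for functions of $x$.
- We set $\partial^{-1}=-\int_x^\infty$.

### 2.3 The integrable part of the equation

Let $\rho_0=q$ and $\rho_j=(\partial^{j-1}q)^2+\cdots$ be the conserved densities of the hierarchy, and put $w_j=\partial^{-1}\rho_j$. The following all-order form of Kodama's transformation is proved in the Appendix.

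**Lemma 1.** *There are a substitution $\mathcal X(q)=q+\sum_{m=1}^nh^mX_m$ and a differential polynomial $F^{\rm int}$ with these properties.*

1. *Each $X_m$ is a polynomial in the $\partial^jq$ and the $w_j$, and each monomial contains a factor $\partial^jq$.*
2. *When $q_t=K(q)$, the expression $\partial_t\mathcal X(q)-F^{\rm int}(\mathcal X(q))$ is $h^{n+1}$ times a polynomial of the same type.*
3. *$F=F^{\rm int}+h^2G$, where each monomial of $G$ has degree at least four and an odd number of derivatives.*

The term $G$ contains all the obstacles.

## 3 The radiation

In Sections 3 and 4, the operator $-\partial^2+q$ has no eigenvalue.

### 3.1 Squared eigenfunctions

We use standard scattering theory [13]. Put $\theta=2kx+t\omega(k)$, and let $f_\pm\sim e^{\pm i\theta/2}$ be the Jost solutions at $\pm\infty$. For real $k$,
$$Tf_-=\bar f_++rf_+,\quad Tf_+=\bar f_-+r_-f_-,\quad r_-=-\bar r\,T/\bar T,\quad |r|^2+|T|^2=1.\tag{3.1}$$
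The coefficients do not depend on $t$, and $r,r_-$ are Schwartz. The function $T$ is smooth, and its only possible real zero is a simple one at $k=0$. This zero is present for generic data.

The Sobolev norms of $q$ are bounded in time. Nonstationary phase in the Marchenko equations gives, for all $m$ and with all derivatives,
$$q,\ \ f_\pm e^{\mp i\theta/2}-1=O(|x|^{-m})\quad\text{for }x\ge t^{1/3+\delta}\ (+),\quad x\le-t^{1+\delta}\ (-).\tag{3.2}$$

Let $v=\partial\log f_+(x,0)$. Then $q=v_x+v^2$, and $v$ follows the corresponding modified KdV flow. Since $v\to0$ at both ends, $\|v\|_2^2=\int q$ and $\|v\|_\infty^2\le\|q\|_\infty$. Hence $v$ is bounded in $H$, and the $w_j$ are bounded.

To a solution $f$ of the Schrödinger equation associate $\tilde f=(f'-vf)/(ik)$ and $\vec f=\frac12(f+\tilde f,f-\tilde f)^{\mathsf T}$. In terms of Pauli matrices,
$$\vec f\,'=U\vec f,\qquad U=ik\sigma_3+v\sigma_1 .$$
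Write $\vec f_+=e^{i\theta/2}(a,b)^{\mathsf T}$ and $T\vec f_-=e^{-i\theta/2}(\beta,\alpha)^{\mathsf T}$. These four functions are bounded and analytic for $\operatorname{Im}k>0$, including near $k=0$. With $\varphi=re^{i\theta}$, relations (3.1) give on the real axis
$$\alpha=\bar a+\varphi b,\qquad\beta=\bar b+\varphi a,\qquad|a|^2-|b|^2=1 .$$
Therefore $\Gamma=a\alpha=1+b\beta$ satisfies
$$2\operatorname{Re}\Gamma=1+|\alpha|^2+|Tb|^2.\tag{3.3}$$

Introduce the symmetric tensor products
$$\mathsf P_1=(T\vec f_+)^2,\qquad\mathsf P_0=\vec f_+\cdot T\vec f_-,\qquad\mathsf P_{-1}=(T\vec f_-)^2 .$$
The sums of their entries are $P_1=(Tf_+)^2$, $P_0=Tf_+f_-$ and $P_{-1}=(Tf_-)^2$. The matrices $p_j=e^{-ij\theta}\mathsf P_j$ are analytic for $\operatorname{Im}k>0$. By (3.3), their entries are bounded by $2M$, where $M=\sup_k|\Gamma|$.

Put $X^\sharp=\sigma_1\bar X\sigma_1$. Squaring (3.1) gives
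$$p_j=\sum_lc_{jl}(k)e^{-i(j+l)\theta}p_l^\sharp.\tag{3.4}$$
The $c_{jl}$ are bounded with all their derivatives, and are Schwartz when $j+l\ne0$. We also obtain
$$\Delta:=\mathsf P_0-\mathsf P_0^\sharp=rT^{-2}\mathsf P_1-(rT^{-2}\mathsf P_1)^\sharp=r_-T^{-2}\mathsf P_{-1}-(r_-T^{-2}\mathsf P_{-1})^\sharp .\tag{3.5}$$

We shall use one nonstationary phase estimate. Let $\chi$ be supported in an interval of length $d$, with $|\chi^{(j)}|\le B_jd^{-j}$. Suppose that $\pm\theta'\ge L/d$ and $|\theta^{(j)}|\lesssim Ld^{-j}$ there. If $p$ is bounded and analytic in the upper half-plane, then
$$\Big|\int\chi e^{\pm i\theta}p\,dk\Big|\le C_m\,d\,L^{-m}\|p\|_\infty\max_{j\le m+1}B_j .\tag{3.6}$$
To see this, extend $\chi$ by its Taylor polynomial of degree $m$ in $\operatorname{Im}k$. Then apply Stokes' formula on a rectangle of height a small multiple of $d$, where $|e^{\pm i\theta}|\le e^{-L\operatorname{Im}k/2d}$.

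### 3.2 A uniform bound

**Lemma 2.** *For every $\delta>0$ and $|x|\le t^2$, one has $M\le C_\delta t^\delta$. The $p_j$ are Hölder continuous in $k$, with a constant polynomial in $t$.*

*Proof. Positivity.* By (3.3), $\operatorname{Re}\Gamma\ge\frac12$ in the upper half-plane. The Schwarz–Pick inequality gives
$$y|\Gamma'(k+iy)|\le|\Gamma(k+iy)|.\tag{3.7}$$
The ratios $b/a$ and $\beta/\alpha$ have modulus at most $1$, because the form $\vec f^{\,*}\sigma_3\vec f$ decreases in $x$. Their Riccati equations then bound them by $\|v\|_\infty/y$. Since $\Gamma^{-1}=1-(b/a)(\beta/\alpha)$, we have $|\Gamma|\le2$ at a fixed height $y_0$.

*Small scales.* Define $y_*$ by $1/y_*=1+\max_{j\ge1}|\theta^{(j)}(k)|^{1/j}$. Insert (3.4) in Cauchy's formula for $p_j^{(m)}(k+iy)$. Subtract from each coefficient its Taylor polynomial of degree $m-1$ at $k$. The subtracted terms integrate to zero, because $p_l^\sharp$ is analytic below the axis. Hence
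$$|p_j^{(m)}(k+iy)|\le C_mM\,y_*^{-m}\log(2+y_*/y).\tag{3.8}$$

The coefficients have global Lipschitz constant $O(t^2)$. So for $m=1$ we may replace $y_*$ by $t^{-2}$. Taking $y$ to be a small multiple of $t^{-3}$ and using (3.7), we get $M\le Ct^3+M/2$. Thus $M\lesssim t^3$, and the Hölder bound follows.

By (3.2), $\|q\|_{L^1}\lesssim t$, so the Volterra equations bound $\Gamma$ for $|k|\ge t$. We may therefore assume $|k|\le t$, and then $y_*\ge t^{-C}$.

*Large scales.* We claim that $y|\Gamma'/\Gamma|(k+iy)\to0$ as $t\to\infty$, uniformly for $t^\delta y_*\le y\le y_0$.

Take any sequence of such parameters. The functions $z\mapsto\Gamma(k+yz)/|\Gamma(k+iy)|$ have positive real part and are $O((1+|z|^2)/\operatorname{Im}z)$. Along a subsequence they converge locally uniformly to some $\Gamma_\infty$, and their boundary values converge as distributions.

Write $\theta(k+yz)-\theta(k)=L\,\pi(z)$, where the polynomial $\pi$ has coefficients of norm one. Then $L\gtrsim t^\delta$. We may assume that $\pi$ and $-k/y$ converge. Test $\operatorname{Im}\Gamma=\Delta_{12}/2i$ on a small interval avoiding the limit of $-k/y$ and the zeros of the limit of $\pi'$. Use the first or second expression in (3.5), according to the sign of $\pi'$. The amplitudes are bounded by a fixed power of $t$, so (3.6) shows that the result tends to zero.

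Thus $\Gamma_\infty$ has real boundary values off a finite set. It extends analytically there and is nonnegative. Its argument is a bounded harmonic function vanishing almost everywhere on the axis. So $\Gamma_\infty$ is constant, which proves the claim.

*Conclusion.* Integrate downward from $y_0$, using the claim and then (3.7). This gives $|\Gamma|\lesssim t^{3\delta}$ on the disc of radius $y_1/2$ about $k+iy_1$, where $y_1=t^{-\delta}y_*$. Expand $\Gamma(k)$ to order $m$ about that point. Cauchy's inequalities bound the Taylor polynomial by $C_mt^{3\delta}$. By (3.8), the remainder is $O(t^{3-m\delta}\log t)$. Take $m$ large. ∎

For $|x|\ge t^2$, by (3.1) and (3.2), each $P_j$ is a combination of $1,e^{\pm i\theta}$ with bounded smooth coefficients, up to a negligible term. Thus $|P_j|\preceq1$ everywhere.

### 3.3 A Bessel inequality

**Lemma 3.** *If $|c(k)|\le\langle k\rangle^{-4}$, the diagonal entries of $\int c\,\mathsf P_j\,dk$ have norm $\preceq1$ in $L^2(|x|\le t^2)$.*

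*Proof.* We use the dressing method [14]. The matrix $N=c\,\mathsf P_j\,i\sigma_2$ is traceless and satisfies $N'=[U,N]$. Its off-diagonal entries are, up to sign, the diagonal entries of $c\,\mathsf P_j$. By Lemma 2 and linearity we may assume $|N|\le\langle k\rangle^{-4}$ and $N^\sharp=-N$.

For complex $\lambda$ in a fixed small disc, solve by a Neumann series the Riemann–Hilbert problem
$$R_+=R_-e^{\lambda N},\qquad R=I+R_1/k+\cdots .$$
Then $R_1$ is bounded and analytic in $\lambda$. The matrix $R'+RU$ has the same jump as $R$. Hence it equals $(ik\sigma_3+\mathsf V)R$, with $\mathsf V=v\sigma_1+i[R_1,\sigma_3]$. The terms of order $1/k$ in this identity give
$$2i\,\partial_x(R_1)_{11}=\mathsf V_{12}\mathsf V_{21}-v^2 .$$

For real $\lambda$, the symmetry of $N$ gives $\mathsf V_{21}=\overline{\mathsf V_{12}}$. So $\mathsf V_{12}$ has norm $O(1)$ in $L^2(|x|\le t^2)$. For complex $\lambda$ its norm is $O(t)$, which bounds all its $\lambda$-derivatives. By the Landau–Kolmogorov inequality, the first derivative at $\lambda=0$ is $O(t^{1/m})$ for every $m$. That derivative is $\pi^{-1}\int N_{12}\,dk$. ∎

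### 3.4 The local structure of the wave

In the zone $\Omega=\{-2t^{1+\delta}\le x\le-t^{1/3}\}$, let $\pm k_0$ be the stationary points of $\theta$. Put
$$\vartheta=\theta(k_0),\qquad\mu=(tk_0^3)^{-1/2}.$$
Then $k_0\preceq1$, $\mu\lesssim1$, $\vartheta_x=2k_0$ and $\vartheta_t=\omega(k_0)$. Moreover $k_0^2\mu^2\preceq|\vartheta_{xx}|\lesssim k_0^2\mu^2$.

Write $g\in\mathcal O^m$ if $|\partial_x^jg|\preceq k_0^j\mu^m$ on $\Omega$. Write $g\in\mathcal S^m$, and call $g$ slowly varying, if in addition $g_x\in k_0\mathcal O^{m+2}$ and $g_t\in k_0^3\mathcal O^{m+2}$. Orders add under multiplication, and $k_0\in\mathcal S^0$.

**Lemma 4.** *For $|x|\le t^{1/3+\delta}$, one has $|\partial^jv|\preceq t^{-(j+1)/3}$. In $\Omega$ there is $\zeta\in k_0\mathcal S^1e^{i\vartheta}$ with*
$$v\in2\operatorname{Re}\zeta+k_0\mathcal O^2,\qquad v_x=2\operatorname{Re}(2ik_0\zeta).$$
*In particular, $|\partial^jq|\preceq t^{-1/2}$ on the whole line.*

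*Proof. Moments.* The matrix $\mathsf P_0-\frac12\sigma_1$ is the Cauchy transform of $\Delta$. Compare its large-$k$ expansion with the one given by the Riccati equations. This yields
$$-\frac1\pi\int(-2ik)^j\Delta_{22}\,dk=\partial^jv+\cdots .\tag{3.9}$$
The dots stand for a homogeneous differential polynomial in $v$ whose terms have degree at least three.

In $\Omega$, split the $k$-axis into intervals of length $d$ comparable to their distance from $\{0,\pm k_0\}$. By (2.3), (3.5) and (3.6), the intervals where $d|\theta'|\ge t^\delta$ contribute negligibly. Since $|\theta'|\gtrsim t|k^2-k_0^2|$, what remains lies in $|k\mp k_0|\preceq k_0\mu$ and $|k|\preceq k_0\mu^2$. Lemma 2 gives
$$\Big|\int k^j(k^2-k_0^2)^l\Delta\,dk\Big|\preceq k_0^{j+2l+1}\mu^{l+1}$$
for $l=0,1$, and for $l=2$ when $j\ge1$.

Let $\mathcal D=\partial^2+4k_0^2$, where $k_0$ is not differentiated. Induction on $j$ in (3.9) gives
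$$v\in k_0\mathcal O^1,\qquad\mathcal Dv\in k_0^3\mathcal O^2,\qquad\mathcal D^2v_x\in k_0^6\mathcal O^3.\tag{3.10}$$
For $|x|\le t^{1/3+\delta}$, the same argument leaves only $|k|\le t^{-1/3+\delta}$. This proves the first assertion.

*Scaling.* Let $v^\lambda$, $|\lambda|\le1$, correspond to the reflection coefficient $r(e^\lambda k)$. The preceding bounds are uniform in $\lambda$. The matrix $\mathsf m=\begin{pmatrix}a&\beta\\b&\alpha\end{pmatrix}$ has determinant one and satisfies
$$\mathsf m^\sharp=\mathsf mJ,\qquad J=\begin{pmatrix}|T|^2&-\varphi\\\bar\varphi&1\end{pmatrix},\qquad b\sim\frac v{2ik}\quad(k\to\infty).$$

Denote by an index $0$ the values at a base point $(x,\lambda)$. Then $\mathsf m\mathsf m_0^{-1}$ solves a Riemann–Hilbert problem with jump $\mathsf m_0JJ_0^{-1}\mathsf m_0^{-1}$, equal to $I$ at the base point. The upper right entry of $JJ_0^{-1}$ is $|T|^2\varphi_0-|T_0|^2\varphi$. Its $(x,\lambda)$-derivatives at the base point are $O(|T_0|^2)$, and it is the only entry that multiplies $a^2,ab,b^2$. So every derivative of the jump is $O(M\langle k\rangle^{-2})$.

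Differentiating the singular integral equation in $L^2(dk)$ gives $|\partial_x^j\partial_\lambda^mv^\lambda|\le C_{jm}M^{j+m}$. By Lemma 2 this is $O(t)$ for every $m$. Interpolation in $\lambda$ with (3.10) now yields $\partial_\lambda v^\lambda\in k_0\mathcal O^1$.

On the other hand, the scaling symmetry of the hierarchy gives, at $\lambda=0$,
$$-\partial_\lambda v^\lambda=v+\big[ik\theta'(k)\big]_{k=\partial/2i}\,v+t\cdot(\text{terms of degree}\ge3).$$
The last terms lie in $tk_0^4\mathcal O^3$. We have $\theta'=t(k^2-k_0^2)\Pi(k^2)$, where $\Pi$ is a polynomial with $\Pi(k_0^2)\gtrsim1$. Dividing by $t=(k_0^3\mu^2)^{-1}$ gives $\Pi(-\partial^2/4)\mathcal Dv_x\in k_0^4\mathcal O^3$. The last bound in (3.10) lets us replace the operator $\Pi$ by the number $\Pi(k_0^2)$. Hence $\mathcal Dv_x\in k_0^4\mathcal O^3$.

Finally put $\zeta=v_x/(4ik_0)-v_{xx}/(8k_0^2)$. Then $\zeta_x-2ik_0\zeta\in k_0^2\mathcal O^3$, and the modified KdV flow gives $\zeta_t-i\omega(k_0)\zeta\in k_0^4\mathcal O^3$. The formulas for $v$ and $v_x$ follow from the definition of $\zeta$ and (3.10). ∎

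## 4 The linearized KdV hierarchy

### 4.1 Admissible right hand members

Let $\chi\in\mathcal S^0$ be a cutoff supported in $\Omega$ and equal to $1$ for $-t^{1+\delta}\le x\le-2t^{1/3}$. Put $\mathsf e=\chi k_0^2\mu e^{i\vartheta}$. At each time define the following normed spaces:

- $\mathcal B$, the bounded functions whose derivative lies in $W$;
- $\mathcal M=\mathcal B+H$;
- $\mathcal F=W+\operatorname{Re}(\mathcal B\,\mathsf e)$, with complex coefficients in the second term.

We have $\int_\Omega k_0\mu^2dx\preceq1$. Consequently, elements of $\mathcal S^0$ extend to elements of $\mathcal B$, and $\mathsf e$ and $\mathsf e/k_0$ lie in $H$. Also, $\partial^{-1}(g\mathsf e)-g\mathsf e/(2ik_0)\in\mathcal B$ for $g\in\mathcal B$. Since $H\cdot H\subset W$, it follows that $\mathcal M$ is an algebra and
$$\mathcal M\mathcal F\subset\mathcal F,\quad\partial\mathcal F\subset\mathcal F,\quad\partial^{-1}\mathcal F\subset\mathcal M,\quad\mathcal F\subset H,\quad q\in\mathcal F,\quad w_j\in\mathcal M .\tag{4.1}$$
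All the corresponding norms are $\preceq1$. The statement about $q$ comes from Lemma 4.

**Lemma 5.** *Let $\hat f_j(k)=\int fP_j\,dx$. Then $|\hat f_j|\preceq\|f\|_{\mathcal F}$ and $|\hat f_{-1}|\preceq\langle k\rangle^{-m}\|f\|_{\mathcal F}$, for $m$ up to the order of the norm, less a constant.*

*Proof.* For $f\in W$, the first bound is Lemma 2. For $f=g\mathsf e$, it suffices to bound the integral of $\mathsf eP_j$ over an arbitrary interval. The conjugate term is treated in the same way.

By the equation $\vec f\,'=U\vec f$, each entry of $\mathsf P_j$ has the form $e^{i\nu x}\pi(x)$. Here $\nu\in\{0,\pm2k\}$, $|\pi|\preceq1$ and $|\pi'|\preceq k_0\mu$. On a dyadic piece of $\Omega$, the phase $\vartheta+\nu x$ has derivative $\succeq k_0^2\mu^2|x-x_*|$ in modulus, for some point $x_*$. The part $|x-x_*|\le(k_0\mu)^{-1}$ contributes $\preceq k_0$. One integration by parts bounds the rest in the same way. There are $O(\log t)$ pieces.

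For the second bound, integrate $P'''=4(q-k^2)P'+2q'P$ from $-\infty$. This gives
$$4k^2\hat f_{-1}=\int\big(-f''+4qf+2q'\partial^{-1}f\big)P_{-1}\,dx .$$
By (4.1) the bracket lies in $\mathcal F$, and we iterate. ∎

### 4.2 Solution of the linearized hierarchy

**Lemma 6.** *If $\|f(t)\|_{\mathcal F}\preceq t^{-2}$, then $\mathcal Lz=-f$ has a solution $z=Z_x$ with*
$$\|z\|_H+\|Z\|_\infty\preceq t^{-1}.$$
*The function $Z$ solves the once integrated equation with right hand member $-\partial^{-1}f$. If $f$ is negligible, so is $z$.*

*Proof.* We use the completeness of squared eigenfunctions [15] in the form
$$\frac1{2\pi i}\int\frac{T^2f_+(x)^2f_-(y)^2}{k+i0}\,dk=-\mathbf 1_{x<y}.\tag{4.2}$$
For $x>y$ this is Cauchy's theorem. For $x<y$, write $Tf_+(x)f_-(y)=\mathsf G+2ikS$. Here $\mathsf G=Tf_+(y)f_-(x)$, and $S$ is even, entire and asymptotic to $k^{-1}\sin k(x-y)$. The square of $\mathsf G$ and the square of $2ikS$ contribute zero. The cross term gives $4i\int S\mathsf G\,dk=-2\pi i$.

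For $t\le t'$, compute $\hat f_j$ from $f(t')$ at time $t'$, and put
$$Z(x,t;t')=\frac1{2\pi i}\int\frac{f_+(x,t,k)^2\,\hat f_{-1}(k)}{k+i0}\,dk .$$
The squares $f_+^2$ solve the integrated linearized equation [13]. By (4.2), $Z(\cdot,t';t')=\partial^{-1}f(t')$. We estimate $Z$, with losses in powers of $t'$.

For $|k|\ge1$ we have $f_+^2=T^{-2}P_1$ with $T^{-2}$ bounded, and Lemma 5 applies. The Dirac mass at $k=0$ contributes $-\frac12P_0(x,0)\hat f_0(0)$.

In the principal value over $|k|\le1$, the factor $T^{-2}$ may be singular. However, $k\mapsto-k$ acts as conjugation, so only the imaginary part of $T^{-2}P_1(x)P_{-1}(y)$ contributes. Expand the conjugate by (3.1). Its only term with a singular coefficient is $|r|^4T^{-2}P_1(x)P_{-1}(y)$, and
$$(1-|r|^4)T^{-2}=(1+|r|^2)\,\bar T/T$$
is smooth. So the imaginary part equals $\sum d_{ij}(k)P_i(x)P_j(y)$ with smooth $d_{ij}$.

Each $P_j$ is a sum of terms $e^{i\nu k}g(k)$, with $|g|\preceq1$ and a polynomial Hölder constant. The principal value of such a term against $dk/k$ is $\preceq1$, uniformly in $\nu$. With Lemma 5, this gives $\|Z\|_\infty\preceq\|f\|_{\mathcal F}$.

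Next, $P_j'=2vP_j+2ik\big((\mathsf P_j)_{11}-(\mathsf P_j)_{22}\big)$. Thus $Z_x$ is $2vZ$ plus integrals covered by Lemma 3, because the factor $k$ cancels the denominator. Further derivatives produce integrals of the same kind, and derivatives of $v$ times bounded functions. For $|x|\ge t^2$, Plancherel's theorem replaces Lemma 3. Hence $\|Z_x\|_H\preceq\|f\|_{\mathcal F}$.

It remains to integrate $Z(x,t;t')$ over $t'\in(t,\infty)$. ∎

### 4.3 Absence of secular terms without solitons

Put $u_0=\mathcal X(q)$. Then $u_0-q=O(h)$ and $\operatorname{Res}u_0=-h^2G(u_0)+O(h^{n+1})$. The term $G(u_0)$ decays too slowly for Lemma 6, so we first remove its higher harmonics.

The functions $w_0-v=\partial^{-1}v^2$ and $w_j$, $j\ge1$, lie in $\mathcal S^0$, because their densities and fluxes are at least quadratic. Lemmas 1 and 4 therefore give, in $\Omega$,
$$u_0\in k_0^2\Big(\sum_{l=\pm1}\mathcal S^1e^{il\vartheta}+\sum_{l=0,\pm2}\mathcal S^2e^{il\vartheta}+\mathcal O^3\Big),$$
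$$G(u_0)\in k_0^9\Big(\sum_{l=\pm2,\pm4}\mathcal S^4e^{il\vartheta}+\sum_{l=\pm1,\pm3,\pm5}\mathcal S^5e^{il\vartheta}+\mathcal O^6\Big).$$
The harmonic $l=0$ is absent because a monomial with an odd number of derivatives has mean zero on a sinusoid.

For $g\in k_0^6\mathcal S^m$, the function $(\partial_t-F'(u_0))(ge^{il\vartheta})$ lies in
$$i\big(l\omega(k_0)-\omega(lk_0)\big)ge^{il\vartheta}+k_0^9\Big(\sum_\pm\mathcal S^{m+1}e^{i(l\pm1)\vartheta}+\mathcal O^{m+2}\Big).$$
By (2.3), the divisor has modulus $\gtrsim k_0^3$ for $|l|\ge2$. We can thus remove $l=\pm2,\pm4$, and then $l=\pm3,\pm5$. This is done by a correction $h^2y$ with $y\in\chi k_0^6\mathcal O^4$, so that $\|y\|_H\preceq t^{-3/2}$.

Three contributions are left:

- The harmonics $\pm1$ lie in $t^{-2}\mathcal B\,\mathsf e$ and its conjugate, since $k_0^9\mu^5=t^{-2}k_0\cdot k_0^2\mu$.
- The terms in $k_0^9\mathcal O^6$ are $\preceq t^{-3}$ on an interval of length $\preceq t$.
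- Where $\chi\ne1$, $G(u_0)$ is $\preceq t^{-3}$ on $|x|\le 2t^{1/3+\delta}$ and negligible elsewhere.

So $u=u_0+h^2y$ satisfies, with $m=2$,
$$\|u-u_0\|_H\preceq ht^{-1},\qquad\operatorname{Res}u=h^mf+O(h^{n+1}),\qquad\|f\|_{\mathcal F}\preceq t^{-2}.\tag{4.3}$$

We now pass from $m$ to $m+1$. Take $z$ from Lemma 6, and add $h^m\mathcal X'(q)z$ to $u$. In $\mathcal X'(q)z$, the variation of $w_0$ is $Z$, and that of $w_j$ is $\partial^{-1}(\rho_j'z)$. Hence $\|\mathcal X'(q)z\|_H\preceq t^{-1}$. Linearizing Lemma 1 gives
$$\big(\partial_t-F^{{\rm int}\,\prime}(u_0)\big)\mathcal X'(q)z=-\mathcal X'(q)f+O(h^{n+1}).$$
Up to $O(h^{n+1})$, the new residual consists of three terms.

- The term $h^m(f-\mathcal X'(q)f)$ is $\preceq h^{m+1}t^{-2}$ in $\mathcal F$, by (4.1).
- The term $-h^{m+2}G'(u_0)\mathcal X'(q)z$ contains at least three factors $u_0$. Bound two of them by $t^{-1/2}$ and one in $H$. Its norm in $W$ is then $\preceq h^{m+2}t^{-2}$.
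- The remaining terms contain the new correction and another correction. By Cauchy–Schwarz they are $\preceq h^{m+1}t^{-2}$ in $W$.

Thus (4.3) holds with $m+1$. We stop at $m=n+1$ and take $\delta$ small. This proves the theorem when there is no eigenvalue.

## 5 The solitons

We add the solitons one at a time, the fastest last. Going backward in time, the waves created by a soliton move to its right, so they do not meet the rest of the solution.

### 5.1 Estimates along a ray

Fix $c>0$ and a small $\mathsf a>0$. Since $2c+\omega'\ge2c$, Plancherel's theorem in $t$ gives Kato's smoothing estimate. Shifting the Fourier contour gives a weighted decay estimate, as in [16]. For $t\le t'$ they read
$$\sup_x\|e^{t\Lambda}g(x+ct)\|_{L^2_t}\lesssim\|g\|_2,\qquad\|e^{-\mathsf a(x-ct)}e^{(t-t')\Lambda}g\|_2\le e^{-\mathsf ac(t'-t)/2}\|e^{-\mathsf a(x-ct')}g\|_2 .\tag{5.1}$$

We use three classes:

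- $b\in\mathcal T$ if $|b(t)|+\|b\|_{L^2(t,\infty)}\preceq t^{-1}$.
- $z\in\mathcal Z_c$ if $\|z\|_H\preceq t^{-1}$ and $\|e^{-\mathsf a\langle x-ct\rangle}z\|_H\in\mathcal T$.
- $f\in\mathcal F_c$ if $f=f_1+f_2$, with $\|f_1\|_W\preceq t^{-2}$ and $\|e^{\mathsf a\langle x-ct\rangle}f_2\|_H\in\mathcal T$.

Such a function is *one-sided* if it is negligible on $x\le c't$ for every $c'<c$. This is meant in $H$ for $z$, and in $W$ for $f$.

The backward solution $z=-\int_t^\infty e^{(t-t')\Lambda}f\,dt'$ maps $\mathcal F_c$ to $\mathcal Z_c$. For $f_1$, use the first estimate in (5.1). For $f_2$, use its dual and the second estimate. One-sidedness is preserved, by the second estimate at a speed between $c'$ and $c$.

The bound for $f_1$ uses only its $H$ norm. Applying it to $z$ times a cutoff in $x/t$ gives the following rule.

**(R)** If $\|z\|_H\preceq t^{-1}$ and $\|z_t-\Lambda z\|_{H(x\ge c't)}\preceq t^{-2}$, then $z$, cut off further to the right, lies in $\mathcal Z_c$ for every $c>c'$.

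We prove three statements by induction on the number $N$ of eigenvalues. In them, $c'>0$ is any number exceeding all the soliton speeds.

(a) The solution $q$ is negligible in $W$ on $x\ge c't$.

(b) If $f$ is negligible in $W$, then $\mathcal Lz=f$ has a solution, linear in $f$, that is negligible in $H$.

(c) The theorem holds, and $(u-q)/h$, cut off to $x\ge c't$, lies in $\mathcal Z_c$ for every $c>c'$.

For $N=0$, they follow from (3.2), Lemma 6, Section 4.3 and (R).

### 5.2 The linearized hierarchy with one more soliton

Let $q^+$ have $N$ eigenvalues. Let $-\kappa^2$ be the lowest one, with normalized eigenfunction $\psi$. The corresponding soliton is $Q=-2\kappa^2\operatorname{sech}^2\kappa x$, with speed $c=4\kappa^2+O(h)$.

We use the commutation method [13]. With $\nu=-\psi'/\psi$, the functions $q^\pm=\mp\nu'+\nu^2-\kappa^2$ both solve $q_t=K(q)$, and $q^-$ has $N-1$ eigenvalues. In terms of the Jost solutions of $q^-$ at $k=i\kappa$, we have $1/\psi\propto f_+(1+\eta)$, where $\eta$ is a constant multiple of $f_-/f_+$. Therefore
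$$q^+=\hat q-2\partial^2\log(1+\eta),\qquad\hat q=q^--2\partial^2\log f_+,\qquad\psi^2=\partial_x\frac\eta{1+\eta}.$$
The function $\hat q$ is another Schwartz solution with $N-1$ eigenvalues.

The ratio $\eta/\eta'$ is the diagonal Green function of $-\partial^2+q^-+\kappa^2$. It is bounded above and below. By (a), it equals $1/(2\kappa)$ up to a negligible term to the right of the slower solitons. There, $\log\eta=2\kappa(x-X)$ up to a negligible term, with $X=ct+x_0$. Hence
$$q^+-\hat q-Q(x-X)\quad\text{and}\quad4\kappa\psi^2+Q(x-X)\quad\text{are negligible}.\tag{5.2}$$
This proves (a). Put $\Xi=\partial q^+/\partial x_0=4\kappa(\psi^2)'$ and $Y=\psi^2/\|\psi^2\|_2^2$. Let $\mathcal L_\pm$ be the linearized hierarchies at $q^\pm$.

**Lemma 7.** *Let $f\in\mathcal F_c$ be one-sided and orthogonal to $\psi^2$. Then $\mathcal L_+z+\dot\sigma\,\Xi=f$ has a solution, linear in $f$, in which $\dot\sigma\in\mathcal T$ and $z\in\mathcal Z_c$ is one-sided and orthogonal to $\psi^2$. Moreover, (b) holds for $q^+$.*

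*Proof.* Put $\mathcal A_\pm=\mp\partial+2\nu$. Let $\mathcal G$ be the linearization of the flow of $\nu$. Then $\mathcal L_\pm\mathcal A_\pm=\mathcal A_\pm\mathcal G$. On functions orthogonal to $\psi^2$, the operator $\mathcal A_+$ has the inverse $\psi^{-2}\int_x^{\pm\infty}\psi^2f$. The operator $\mathcal A_-$ has the right inverse $\psi^2\int_X^x\psi^{-2}f$. Both kernels decay exponentially, so both inverses preserve our classes.

Put $\phi=\mathcal A_+^{-1}f$. We first solve $\mathcal L_-z^-=\mathcal A_-\phi$. The free backward solution is one-sided, so by (a) it solves this equation up to a negligible error. We remove that error by (b).

Now put $g=\mathcal A_-^{-1}z^-$. Then $\mathcal Gg-\phi$ lies in the kernel of $\mathcal A_-$, so it equals $b(t)\psi^2$. Evaluating at $x=X$, where $g=0$ and $g_t=-cg_x$, shows that $b\in\mathcal T$. Since $\mathcal A_+\psi^2=-\Xi/(2\kappa)$, the pair $z=\mathcal A_+g$, $\dot\sigma=b/(2\kappa)$ is a solution.

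For (b), note that $\langle\mathcal L_+g,\psi^2\rangle=\frac d{dt}\langle g,\psi^2\rangle$ for any $g$. Subtracting $\mathcal L_+(bY)$ with $b=-\int_t^\infty\langle f,\psi^2\rangle$ makes a negligible $f$ orthogonal to $\psi^2$. The construction above then gives negligible $z$ and $\dot\sigma$. Finally, $\dot\sigma\,\Xi=\mathcal L_+(\sigma\Xi)$ with $\sigma=-\int_t^\infty\dot\sigma$. ∎

### 5.3 Absence of secular terms with solitons

We need even, exponentially decaying functions $\Phi,\Psi=Q+O(h)$ such that
$$e:=-c\Phi'-F(\Phi)=O(h^{n+1}),\qquad\big(F'(\Phi)+c\partial\big)^*\Psi=O(h^{n+1}).\tag{5.3}$$
At $h=0$, the operator $F'(\Phi)+c\partial$ is $\partial L_0$, where $L_0=-\partial^2+6Q+4\kappa^2$ has kernel $\mathbb RQ'$. It maps even decaying functions onto odd ones, and this determines $\Phi$ order by order. For $\Psi$, the right hand member at each order must be orthogonal to $Q'$. This holds because $(F'(\Phi)+c\partial)\Phi'=-e'$.

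Let $u^-$ be given by (c) for $\hat q$. An index $\sigma$ indicates that $x_0$ is replaced by $x_0+\sigma(t)$, with profiles centred at $X+\sigma$. We look for
$$u=\Theta+\tilde z,\qquad\Theta=q^+_\sigma+(\Phi-Q)_\sigma,\qquad\tilde z=u^--\hat q+z .$$
Here $z\in\mathcal Z_c$ is one-sided, $\dot\sigma\in\mathcal T$, and $\sigma=-\int_t^\infty\dot\sigma$ is bounded. We work in a ball of radius $O(h)$ in these classes.

*The equation.* Direct substitution gives
$$\operatorname{Res}u-\operatorname{Res}u^--e_\sigma=\mathcal L_+z+\dot\sigma\,\Xi+\mathcal N,$$
where
$$\begin{aligned}\mathcal N={}&\dot\sigma\big(\Xi_\sigma-\Xi-(\Phi-Q)'_\sigma\big)+K'(q^+)z\\&+\big[K(q^+_\sigma)-K(\hat q)-K(Q_\sigma)\big]-\big[F(u)-F(u^-)-F(\Phi_\sigma)\big].\end{aligned}$$
The terms containing $\Lambda$ cancel. Expand the rest using (5.2). Up to negligible terms, each monomial is of one of two types.

- It contains a soliton profile and one of $\dot\sigma$, $z$, $u^--\hat q$. By (c), it is then of type $f_2$.
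- It contains no soliton profile, but contains $z$ and a further factor $z$ or $u^-$. It is then of type $f_1$, by (a), (c) and the one-sidedness of $z$.

So $\mathcal N$ is a one-sided element of $\mathcal F_c$. If we set $F=K$, $\Phi=Q$ and $u^-=\hat q$, it vanishes to second order in $(z,\sigma)$. These three replacements are changes of size $O(h)$. Hence, on our ball, $\mathcal N$ has size $O(h)$ and Lipschitz constant $O(h)$.

*The amplitude.* Put $\tilde\Psi=-4\kappa\psi_\sigma^2+(\Psi-Q)_\sigma$. Then
$$\langle\operatorname{Res}u,\tilde\Psi\rangle=\frac d{dt}\langle\tilde z,\tilde\Psi\rangle+\langle\operatorname{Res}\Theta,\tilde\Psi\rangle-\big\langle\tilde z,\tilde\Psi_t+F'(\Theta)^*\tilde\Psi\big\rangle-\big\langle F(u)-F(\Theta)-F'(\Theta)\tilde z,\tilde\Psi\big\rangle .$$

The second term on the right vanishes by parity when $\Theta$ and $\tilde\Psi$ are replaced by $\Phi_\sigma$ and $\Psi_\sigma$. It also vanishes when $F=K$ and $\Phi=\Psi=Q$. By (5.2), it is therefore $h$ times a negligible quantity.

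The same comparison applies to the third term, using (5.3). It leaves a product of $\dot\sigma$ and $\tilde z$, a negligible multiple of $h\tilde z$, and $O(h^{n+1})$. The last term is at least quadratic in $\tilde z$. Thus
$$\langle\operatorname{Res}u,\tilde\Psi\rangle=\frac d{dt}\langle\tilde z,\tilde\Psi\rangle+\mathcal Q+O(h^{n+1}),\tag{5.4}$$
where $|\mathcal Q|+\int_t^\infty|\mathcal Q|\preceq ht^{-2}$. In this norm, $\mathcal Q$ has Lipschitz constant $O(h)$.

*The iteration.* Write $z=z_0+bY$ with $z_0\perp\psi^2$. We impose
$$4\kappa b=\langle u^--\hat q,\tilde\Psi\rangle+\langle z,\tilde\Psi+4\kappa\psi^2\rangle-\int_t^\infty\mathcal Q,\tag{5.5}$$
$$\mathcal L_+z_0+\dot\sigma\,\Xi=-b\,\mathcal L_+Y-\mathcal N+\langle\mathcal N,\psi^2\rangle Y.\tag{5.6}$$
Equation (5.5) says that $\langle\tilde z,\tilde\Psi\rangle=\int_t^\infty\mathcal Q$. The right hand member of (5.6) is orthogonal to $\psi^2$.

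Start from zero. At each step, compute $b\in\mathcal T$ from (5.5) with the old values. Then solve (5.6) by Lemma 7, with the new $b$ and the old $\mathcal N$.

Since $\tilde\Psi+4\kappa\psi^2=O(h)$, the difference of successive iterates gains a factor $h$ at each step. The same is true of $\sup|\dot b|$ and $\sup\|z_t\|_H$, by (5.6) and the time derivative of (5.5). After $n+1$ steps, both of these equations hold up to $O(h^{n+1})$.

Equation (5.6) then gives $\operatorname{Res}u=\lambda(t)Y+O(h^{n+1})$ for some scalar $\lambda$. Equations (5.4) and (5.5) give $\langle\operatorname{Res}u,\tilde\Psi\rangle=O(h^{n+1})$. As $\langle Y,\tilde\Psi\rangle=-4\kappa+O(h)$, we conclude that $\lambda=O(h^{n+1})$.

Finally, $u-q^+=O(h)$ by construction, and rule (R) applied to $z_0$ gives the rest of (c). This completes the induction and the proof of the theorem. ∎

## 6 Conclusion

Under the locality and parity hypothesis (H), the KdV hierarchy removes all secularities for positive times, for every Schwartz leading term and at every order. The obstacles to integrability do not have to vanish. On the radiation they are at least quartic, and so they decay fast enough. On each separated soliton, parity prevents a drift of the amplitude.

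The result has three limits:

- Like that of [1], it concerns the expansion itself. It gives no error estimate for exact solutions of (2.1).
- The initial values of the corrections are selected by the construction, and nothing is claimed as $t\to-\infty$.
- We have not verified (H) for systems with several long-wave speeds, such as the Maxwell–Landau model.

## Appendix. Computation of the integrable part

We prove Lemma 1. Kodama's nonlocal terms [4] are realized here as field-dependent shifts of the times of the hierarchy, a device also used for $T\bar T$ deformations [17].

Let $\mathfrak A$ be the algebra of differential polynomials in $q$. The flows $K_i$ define commuting derivations $D_i$ of $\mathfrak A[w_0,w_1,\dots]$, with $D_0=\partial$ and $D_iw_j\in\mathfrak A$. Given numbers $c_{ij}$, put
$$s_i=\sum_jc_{ij}h^{i+j+1}w_j,\qquad\mathsf S=\sum_\alpha\frac{s^\alpha D^\alpha}{\alpha!}.$$
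The map $\mathsf S$ is an automorphism of formal series in $h$. By the chain rule, the derivations $\tilde D_i=\mathsf SD_i\mathsf S^{-1}$ satisfy
$$D_k=\sum_i(\delta_{ik}+D_ks_i)\tilde D_i .$$
Hence they preserve $\mathfrak A[[h]]$.

Let $\mathsf Y=q+\sum h^m\mathsf Y_m$, with $\mathsf Y_m\in\mathfrak A$ of weight $2m+2$. Since $\tilde D_0^j\mathsf Y=\partial^jq+O(h)$, there is a unique series $F^{\rm int}$ such that
$$\sum_m\gamma_mh^m\tilde D_{m+1}\mathsf Y=F^{\rm int}(\mathsf Y,\tilde D_0\mathsf Y,\dots).$$
After truncation, $\mathcal X=\mathsf S^{-1}\mathsf Y$ has properties 1 and 2. The coefficient of $h^m$ in $F^{\rm int}$ has weight $2m+5$. Apart from terms fixed at lower orders, it equals
$$\gamma_mK_{m+1}+(D_1-K_1')\Big(\mathsf Y_m-\sum_{i+j=m-1}c_{ij}w_jK_i\Big).$$
It remains to show that this expression can match any prescribed terms of degree at most three.

We represent terms of degree $d$ by symmetric polynomials in $\xi_1,\dots,\xi_d$, as in [18]. On terms of lowest degree, $D_1-K_1'$ acts as multiplication by $S_d=(\sum\xi_i)^3-\sum\xi_i^3$.

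*Degree one.* This term is matched by $\gamma_m$.

*Degree two.* Here $S_2=3\xi_1\xi_2(\xi_1+\xi_2)$. The symbol to be matched has odd degree, so it vanishes for $\xi_1+\xi_2=0$. The term $w_0K_{m-1}$ contributes a nonzero multiple of $(\xi_1^{2m}+\xi_2^{2m})(\xi_1+\xi_2)$, which adjusts the value at $\xi_1=0$. The rest is divisible by $S_2$, and is matched by $\mathsf Y_m$.

*Degree three.* Here $S_3=3\prod_{i<j}(\xi_i+\xi_j)$. So it suffices to match the values at $(\xi,-\xi,\eta)$. These lie in the span of the $m$ monomials $\xi^{2l}\eta^{2m-1-2l}$.

For $j\ge1$, the term $w_jK_i$ contributes a nonzero multiple of $\xi^{2j-2}\eta^{2i+1}(\eta^2-\xi^2)$. These span the polynomials that vanish at $\eta=\xi$.

For the last direction, take $\mathsf Y_m=\partial^{2m}q$ plus the quadratic term with symbol
$$y(\xi_1,\xi_2)=\frac{\xi_1^{2m}+\xi_2^{2m}-(\xi_1+\xi_2)^{2m}}{\xi_1\xi_2}.$$
Then $(D_1-K_1')\mathsf Y_m$ has no terms of degree one or two. Its cubic symbol is the symmetrization of
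$$6\big[(\xi_1+\xi_2)\,y(\xi_1+\xi_2,\xi_3)-(\xi_1+\xi_2+\xi_3)\,y(\xi_1,\xi_2)\big].$$
At $(1,-1,1)$ this equals $2\big[2y(2,-1)-y(1,1)-2y(1,-1)\big]=4\ne0$.

Hence $F-F^{\rm int}$ can be made of degree at least four. Its weights are odd, so each monomial has an odd number of derivatives. Such a monomial has weight at least nine, so the difference starts at order $h^2$. This is property 3. ∎
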